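# The Length of Proofs for the Determinant Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrubeš and Tzameret showed that the identities $\det(XY)=\det(X)\cdot\det(Y)$ and $\det(Z)=z_{11}\cdots z_{nn}$, for $n\times n$ matrices with $Z$ triangular, have polynomial-size proofs in the arithmetic proof system $\mathbb P_c$. We study the optimal number of lines in such proofs. In characteristic zero we construct division-free proofs with $O(n^{2\omega+\varepsilon})$ lines, where $\omega\le 9/4$ is the exponent of matrix multiplication. We also show that $\Omega(n^4)$ lines are necessary over every field, whichever circuit represents the determinant. Thus the optimal exponent in characteristic zero lies between $4$ and $4.5$, and it equals $4$ if $\omega=2$.

If division gates are allowed, the optimal number of lines is $\Theta(n^4)$, unconditionally and over every field. Without divisions, over an arbitrary field, we obtain $O(n^{5+\varepsilon})$ lines, and $O(n^{6+\varepsilon})$ lines in depth $O(\log^2 n)$.

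## 1 Introduction

Once a family of statements is known to have polynomial-size proofs, it is natural to ask how short the proofs can be. For computations in linear algebra the corresponding question is governed by the exponent $\omega$ of matrix multiplication. In particular, Villard [Vil26] recently computed the determinant with $O(n^{\omega+\varepsilon})$ operations and no divisions. This paper asks what it costs to *prove* that the determinant is multiplicative.

Statements of linear algebra were proposed as candidates for separating Frege from extended Frege (see [BBP95]). Soltys and Cook [SC04] gave them polynomial-size extended Frege proofs. Hrubeš and Tzameret [HT15] proved the determinant identities by purely equational reasoning, in polynomial size and depth $O(\log^2 n)$, over any field. Tzameret and Cook [TC21] made that construction uniform and carried it over to the integers. To our knowledge, no exponent has been stated for these proofs. They pass through division elimination, homogenization and balancing, and each step costs a polynomial factor.

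We show that the main expense is the associative law. A deformation argument shows that every proof of multiplicativity uses it $\Omega(n^4)$ times, so proving the identity is polynomially harder than computing the determinant. With divisions, $O(n^4)$ lines suffice.

Removing the divisions leads to power series in two variables, and so to about $n^2$ instances of matrix associativity. Proving each instance directly would take $n^6$ lines in total. Our main construction arranges for the instances to share their outer factors, and then proves them all together in $O(n^{2\omega+\varepsilon})$ lines.

### 1.1 Arithmetic proofs and their length

We use the systems of [HT09, HT15]. Let $S$ be a commutative ring, usually a field $\mathbb F$. A line of $\mathbb P_c(S)$ is an equation between arithmetic circuits of fan-in two with constants from $S$. The rules are symmetry, transitivity, and adding or multiplying two equations. The axioms are:

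- $F=F$, $\;F+0=F$, $\;F\cdot0=0$ and $F\cdot1=F$;
- the commutative, associative and distributive laws;
- the true equations $a=b+c$ and $a=b\cdot c$ between constants;
- a circuit whose output is a sum (product) gate equals the sum (product) of disjoint copies of its two subcircuits.

The system $\mathbb P_c^{-1}(\mathbb F)$ also has inverse gates and the axiom $F\cdot F^{-1}=1$. No gate may invert the zero rational function. A proof is *defined at* a point if no gate divides by zero there.

The *length* of a proof is its number of lines. Its *size* is the total size of its circuits, and its *depth* is their maximal depth.

**Cost.** Each of our constructions consists of one circuit with many outputs and a proof whose lines are equations between bounded-size expressions in its gates. The *cost* is the number of gates plus the number of lines. Cost $s$ gives length at most $s$ and size $O(s^2)$. We write "cost $\lesssim n^a$" if, for each fixed $\varepsilon>0$, the construction can be carried out at cost $O(n^{a+\varepsilon})$.

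We use the following facts freely.

- An identity of bounded size costs $O(1)$.
- If the inputs of two copies of a circuit are provably equal, then so are the outputs, at a cost linear in the circuit.
- A sum of $m$ terms can be rebracketed or multiplied through by a factor at cost $O(m)$. The same bound holds for interchanging a double sum of $m$ terms. Each follows by induction on partial sums.

Consequently $(AB)C=A(BC)$ costs $O(abcd)$ for matrices of formats $a\times b$, $b\times c$ and $c\times d$.

**Notation.** We write $A[k]$ for the leading $k\times k$ submatrix of $A$, and $[t^j]f$ for a coefficient of $f$. The matrix $J$ has ones just above the diagonal and zeros elsewhere, and
$$M:=I+J.$$

The exponent $\omega$ is the infimum of all $\tau$ such that, for some $\kappa\ge2$, the product of $\kappa\times\kappa$ matrices has a bilinear algorithm over $\mathbb F$ with at most $\kappa^\tau$ multiplications. It is at least $2$ and depends only on the characteristic [BCS97, Ch. 15]. In characteristic zero, $\omega\le9/4$ ([OAI26]; see also [Pas26]).

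## 2 Overview of results and techniques

### 2.1 Main theorem

Let $X,Y$ be $n\times n$ matrices of variables, and let $XY$ be the matrix of formulas $\sum_j x_{ij}y_{jk}$. Let $Z$ be an upper or lower triangular matrix of variables. The determinant identities are
$$\det(XY)=\det(X)\cdot\det(Y),\tag{1}$$
$$\det(Z)=z_{11}\cdots z_{nn}.\tag{2}$$

**Theorem 1 (Main theorem).** *Let $\mathbb F$ be a field and let $\varepsilon>0$.*

1. *If $\mathbb F$ has characteristic zero, there is a circuit $\det$ computing the determinant such that (1) and (2) have $\mathbb P_c(\mathbb F)$ proofs of length $O(n^{2\omega+\varepsilon})$, and hence of length $O(n^{4.5+\varepsilon})$.*
2. *For arbitrary $\mathbb F$, there is such a circuit with proofs of length $O(n^{5+\varepsilon})$. There is also one with proofs of length $O(n^{6+\varepsilon})$ and depth $O(\log^2n)$, the product in (2) being balanced.*
3. *For arbitrary $\mathbb F$ and every circuit $\det$ computing the determinant, every $\mathbb P_c(\mathbb F)$ proof of (1) has length $\Omega(n^4)$.*

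*The proofs in parts 1 and 2 have polynomial size.*

With divisions the bounds meet.

**Theorem 2.** *Over every field, the minimal length of $\mathbb P_c^{-1}(\mathbb F)$ proofs of (1) and (2), taken over all circuits with division that compute the determinant, is $\Theta(n^4)$.*

Part 2 of Theorem 1 contains the main theorem of [HT15], since unfolding a proof of depth $O(\log^2 n)$ gives a formula proof of size $n^{O(\log n)}$. By part 1, a lower bound $n^{4+c}$ with $c>0$ in characteristic zero would imply $\omega>2$.

We do not obtain division-free proofs of length $n^{4+o(1)}$ unconditionally. Nor do we reach the exponent $2\omega$ in positive characteristic or in depth $O(\log^2n)$, and we do not improve the bound $n^{O(\log n)}$ for formulas.

### 2.2 The determinant as a power series

Fix $N$ with $2n<N=O(n)$, and put
$$S_1=\mathbb F[t]/(t^N),\qquad S_2=S_1[z]/(z^N).$$
An element of either ring is represented by its list of coefficients. For matrices $P=I+tA'+t^2A$ we construct a series $\operatorname{DET}(P)$ that computes the determinant of $P$ modulo $t^N$. We then prove:

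- **(D1)** $\operatorname{DET}(I+t(X+Y)+t^2XY)=\operatorname{DET}(I+tX)\cdot\operatorname{DET}(I+tY)$.
- **(D2)** $\operatorname{DET}(I+tZ)=\prod_i(1+tz_{ii})$.
- **(D3)** $[t^j]\operatorname{DET}(I+tA)=0$ for $n<j\le2n$, and
$$[t^{2n}]\operatorname{DET}(I+tA'+t^2A)=[t^n]\operatorname{DET}(I+tA).$$

As in [HT15], we set $\det(A):=[t^n]\operatorname{DET}(I+tA)$. Identities (1) and (2) then follow by comparing coefficients.

The hard part is (D3), which is a form of the Cayley–Hamilton theorem. We prove it by studying the characteristic polynomial of $L=PM$ in a second variable $z$. At $t=0$ the matrix $L$ is a single Jordan block, and so it has a cyclic vector.

Deformations of this kind come from division-free algorithms [Str73, Kal92, KV05, Vil26]. Soltys [Sol05] used Krylov spaces to derive the Cayley–Hamilton theorem from a principle of linear independence. For the characteristic polynomial we use the Faddeev–LeVerrier recurrence in characteristic zero (cf. [Csa76]) and Chistov's formula [Chi85] in general.

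### 2.3 Many instances of associativity at once

Let $A*B$ denote the product computed by a recursive fast algorithm, as defined in Section 4. The exponent $2\omega$ comes from the following statement.

**Proposition 3.** *Let $A,C,V_1,\dots,V_{n^2}$ be $n\times n$ matrices. The $n^2$ matrix identities*
$$(A*V_l)*C=A*(V_l*C)$$
*can be proved together at cost $\lesssim n^{2\omega}$.*

The outer factors must be the same in all the instances. In Section 6 we therefore reassociate only products of the form polynomial $\times$ series $\times$ polynomial, where the two polynomials have bounded degree.

### 2.4 The lower bound

We evaluate a proof in a commutative algebra that fails to be associative to first order. Each associativity axiom contributes a matrix of rank at most $16$ to an invariant of the conclusion. That invariant has rank $\lfloor n/4\rfloor^4$. The idea of counting the uses of one axiom appears in work of Hrubeš [Hru11] on commutativity and of Li and Tzameret [LT18] on matrix identities.

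## 3 Power series inside proofs

We first check that Toom's multiplication algorithm [Too63] can be verified at almost linear cost.

**Lemma 4.** *Let $\Lambda$ be a commutative $\mathbb F$-algebra, and let $N$ be a power of a sufficiently large constant $q=q(\varepsilon)$. There is a circuit $\star$ of depth $O(\log N)$ for multiplication in $\Lambda[t]/(t^N)$ with the following properties in $\mathbb P_c(\Lambda)$.*

1. *The ring axioms for $+$ and $\star$ cost $\lesssim N$. So do the statements that $t\star a$ is the shift of $a$, and that $\lambda\star a=(\lambda a_0,\lambda a_1,\dots)$ for a circuit $\lambda$ free of $t$.*
2. *The coefficient formula $(a\star b)_l=\sum_{i+j=l}a_ib_j$, for all $l<N$, costs $\lesssim N^2$.*

*Proof.* The product of two, or of three, polynomials of degree less than $q$ has tensor rank $O(q\log^3q)$ over $\mathbb F$. To see this, interpolate at $3q$ points of an extension of degree $O(\log q)$ and expand in a basis. Choose $q$ so that both ranks are at most $R\le q^{1+\varepsilon}$, where we may assume $\varepsilon<1$.

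Write $a=\sum_{i<q}t^ia^{(i)}$, where each $a^{(i)}$ is a series of length $N/q$ in $t^q$. Apply the bilinear algorithm to the $a^{(i)}$ and $b^{(j)}$, computing its $R$ products recursively. Let $c_0,\dots,c_{2q-2}$ be its outputs, and define $a\star b:=\sum_lt^lc_l$, with the powers of $t$ acting as shifts. This circuit has size $O(N^{1+\varepsilon})$.

The circuit consists of linear maps, one layer of products, and further linear maps. So its bilinearity, with arbitrary circuits as scalars, is proved gate by gate. Bilinearity gives
$$a\star b=\sum_{i,j<q}t^{i+j}\,\bigl(a^{(i)}\star b^{(j)}\bigr)\tag{3}$$
at cost $O(N^{1+\varepsilon})$.

By (3), each of the identities $1\star a=a$ and $(ta)\star b=t(a\star b)$ reduces to $q$ instances of length $N/q$. Commutativity reduces to $R$ instances, one for each product in the bilinear algorithm.

By (3) and the identities just proved, the associator of $a,b,c$ equals
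$$\sum_lt^l\sum_{i+j+h=l}\Bigl((a^{(i)}\star b^{(j)})\star c^{(h)}-a^{(i)}\star(b^{(j)}\star c^{(h)})\Bigr).$$
The associator is provably trilinear. The decomposition of the triple product therefore writes all the inner sums as linear combinations of $R$ associators of length $N/q$.

Each of these recursions has cost $N^{1+\varepsilon}(\log N)^{O(1)}$, which proves part 1. For part 2, use (3) with $q^2$ recursive instances and merge the resulting sums at cost $O(N^2)$. ∎

Thus a construction over $\Lambda[t]/(t^N)$ translates into one over $\Lambda$, with the cost multiplied by $\lesssim N$. Equations between constants are checked by evaluating $\star$. Products with a $t$-free factor are taken coefficientwise.

Applying this twice, a step over $S_1$ costs $\lesssim n$ and a step over $S_2$ costs $\lesssim n^2$. A multiplication in either ring has depth $O(\log n)$. For one product in $S_2$, the coefficient formula costs $\lesssim n^3$ in the variable $z$ alone, and $\lesssim n^4$ in both variables.

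The next lemma is Strassen's division elimination [Str73], adapted to proofs in [HT15].

**Lemma 5.** *Suppose that a construction with divisions is defined at a point $c$ with coordinates in $\mathbb F$. Substituting $c+ta$ for its variables gives a division-free construction over $S_1$, with the number of steps multiplied by $O(\log N)$. Every gate provably equals its value at $c$ plus $t$ times a circuit.*

*Proof.* The last property passes through a sum or a product in $O(1)$ steps. The input of an inverse gate therefore has the form $\gamma(1-tb)$ with $0\ne\gamma\in\mathbb F$. Replace the gate by $\gamma^{-1}\prod_{2^l<N}(1+(tb)^{2^l})$. The inverse axiom follows by telescoping and $t^N=0$. ∎

In the same way we can invert any element $1+zb$ over $S_2$.

## 4 Fast matrix multiplication inside proofs

Fix $\tau$ with $\omega<\tau<3$, and a bilinear algorithm for $\kappa\times\kappa$ matrices with $R\le\kappa^\tau$ products:
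$$\sum_bx_{ab}y_{bc}=\sum_{\rho\le R}\gamma^\rho_{ac}\,\alpha^\rho(x)\,\beta^\rho(y).\tag{4}$$
Here $\alpha^\rho(x)=\sum\alpha^\rho_{ab}x_{ab}$ and $\beta^\rho(y)=\sum\beta^\rho_{bc}y_{bc}$. For $n$ a power of $\kappa$, let $A*B$ be the circuit of size $O(n^\tau)$ obtained by applying (4) recursively to blocks. Put
$$\langle U,V\rangle:=\sum_{a,b}U_{ab}V_{ba}.$$

**Lemma 6.** *Over any commutative $\mathbb F$-algebra:*

1. *The bilinearity of $*$, with circuits as scalars, costs $O(n^\tau)$.*
2. *The identity $A*B=AB$ costs $\lesssim n^3$.*
3. *That identity costs $O(n^\tau)$ if one factor is $I$ or $J$, or has only one nonzero row or column. The same bound holds for a single row or column of the identity.*
4. *The identity $\langle U*A,V\rangle=\langle U,A*V\rangle$ costs $O(n^\tau\log n)$.*

*Proof.* Part 1 is proved gate by gate. Together with (4) it gives the block formula
$$(A*B)_{ac}=\sum_bA_{ab}*B_{bc}\tag{5}$$
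at cost $O(n^\tau)$.

For parts 2 and 3, expand recursively by (5). Discard the products that have a zero factor or do not meet the required row or column. At depth $l$ there remain $\kappa^{3l}$ products in part 2 and $O(\kappa^{2l})$ in part 3. Each costs $O((n/\kappa^l)^\tau)$, and the bounds follow from $2<\tau<3$.

For part 4, let $\Delta(U,A,V)$ be the difference of the two sides. By (5) it equals $\sum_{a,b,c}\Delta(U_{ab},A_{bc},V_{ca})$. By trilinearity and (4), this is a sum of $R$ values of $\Delta$ in dimension $n/\kappa$. Hence the cost satisfies $T(n)\le R\,T(n/\kappa)+O(n^\tau)$. ∎

*Proof of Proposition 3.* Write $[A,V,C]:=(A*V)*C-A*(V*C)$. This expression is provably trilinear, and (5) gives
$$[A,V,C]_{ad}=\sum_{b,c}[A_{ab},V_{bc},C_{cd}].$$
Index the $n^2$ middle factors as $V^{p,q,l}$, with $p,q\le\kappa$ and $l\le(n/\kappa)^2$. Apply (4) to the indices $(a,b,p)$, and again to the indices $(q,c,d)$. This yields
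$$[A,V^{p,q,l},C]_{ad}=\sum_{\rho,\sigma\le R}\gamma^\rho_{ap}\,\gamma^\sigma_{qd}\,\bigl[\alpha^\rho(A),\,W^{\rho,\sigma,l},\,\beta^\sigma(C)\bigr],$$
where
$$W^{\rho,\sigma,l}:=\sum_{b,p',q',c}\beta^\rho_{bp'}\,\alpha^\sigma_{q'c}\,V^{p',q',l}_{bc}.$$
These equations cost $O(n^{\tau+2})$ in total.

For each pair $(\rho,\sigma)$ we are left with $(n/\kappa)^2$ instances in dimension $n/\kappa$, and these again share their outer factors. Therefore
$$T(n)\le R^2\,T(n/\kappa)+O(n^{\tau+2}).$$
Since $\tau>2$, we get $T(n)=O(n^{2\tau})$. ∎

## 5 Proofs with division

In this section products are the usual ones. We need three preliminary constructions.

**Inverses.** Let $A=\left(\begin{smallmatrix}A'&v\\w&a\end{smallmatrix}\right)$ have dimension $m$. Put $H=A'^{-1}$ and $\delta=a-wHv$, and define, as in [HT15],
$$A^{-1}:=\begin{pmatrix}H+\delta^{-1}(Hv)(wH)&-\delta^{-1}Hv\\-\delta^{-1}wH&\delta^{-1}\end{pmatrix}.$$
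Deriving $AA^{-1}=A^{-1}A=I$ from the same equations for $A'$ uses associativity only with a vector among the factors, so it costs $O(m^3)$. The total cost is $O(m^4)$.

**Linear systems.** A single system $Wp=c$ of $m$ equations can be solved, with a proof, at cost $O(m^3)$. Eliminate the first unknown and recurse. A solution of the reduced system extends to the original one at cost $O(m^2)$.

**Schur complements.** For a set $T$ of indices with complement $\bar T$, put
$$H/T:=H_{\bar T\bar T}-H_{\bar TT}H_{TT}^{-1}H_{T\bar T}.$$
List the indices of $T$ first. Then $H/T$ is the unique matrix $S$ such that $H\binom WI=\binom0S$ for some $W$. Composing two such equations gives the quotient formula of [CH69]: for disjoint $T,T'$,
$$(H/T)/T'=H/(T\cup T').\tag{6}$$
This uses a bounded number of ring laws for matrices, so it costs $O(m^4)$ in dimension $m$.

All three constructions are defined at lower unitriangular matrices, that is, lower triangular matrices with ones on the diagonal. This class is closed under principal submatrices and Schur complements.

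Now let $n$ be a power of $b\ge2$. We take $b=2$ except in Section 7.2. For $n=1$, let $\operatorname{DET}(A)$ be the entry of $A$. Otherwise split the indices into equal consecutive blocks $T_1,\dots,T_b$ and put
$$\operatorname{DET}(A):=\prod_{i=1}^b\operatorname{DET}\Bigl(\bigl(A/(T_1\cup\dots\cup T_{i-1})\bigr)_{T_iT_i}\Bigr).$$

**Lemma 7.** *Let $H$ be a $2n\times2n$ matrix whose two halves are indexed by $T$ and $T'$. Then*
$$\operatorname{DET}(H_{TT})\operatorname{DET}(H/T)=\operatorname{DET}(H_{T'T'})\operatorname{DET}(H/T')$$
*costs $O(b^2n^4)$. The proof is defined at lower unitriangular matrices.*

*Proof.* For $n=1$ the identity has bounded size. Otherwise split $T$ and $T'$ into $b$ blocks each, and put
$$U_{ij}=T_1\cup\dots\cup T_i\cup T'_1\cup\dots\cup T'_j.$$
In the grid $\{0,\dots,b\}^2$, label the edge from $(i-1,j)$ to $(i,j)$ by $\operatorname{DET}((H/U_{i-1,j})_{T_iT_i})$. Label the edge from $(i,j-1)$ to $(i,j)$ by $\operatorname{DET}((H/U_{i,j-1})_{T'_jT'_j})$.

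By (6), the two sides of the identity are the products of the labels along the two boundary paths from $(0,0)$ to $(b,b)$. It thus suffices to show that the two paths around each unit square have equal products. By (6) again, this is the lemma for the submatrix of $H/U_{i-1,j-1}$ indexed by $T_i\cup T'_j$.

The cost therefore satisfies $C(n)\le b^2C(n/b)+O(b^2n^4)$, and so it is $O(b^2n^4)$. ∎

**Proposition 8.** *Identities (1) and (2) for $\operatorname{DET}$ cost $O(b^2n^4)$ in $\mathbb P_c^{-1}(\mathbb F)$. The proofs are defined at $X=Y=Z=I$.*

*Proof.* Apply Lemma 7 to
$$H=\begin{pmatrix}X&X-XY\\I&I\end{pmatrix},$$
which is lower unitriangular at $X=Y=I$. We have $H/T=Y$ and $H/T'=XY$ at cost $O(n^4)$, and $\operatorname{DET}(I)=1$. This proves (1).

For triangular $Z$, the matrices in the definition of $\operatorname{DET}(Z)$ are provably the diagonal blocks of $Z$. So (2) follows by induction. ∎

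## 6 The determinant in characteristic zero

**Proposition 9.** *In characteristic zero, (D1)–(D3) can be proved at cost $\lesssim n^{2\omega}$ for a suitable series $\operatorname{DET}$.*

In this section matrices are over $S_2$, or over its subring $S_1$. The product of two square matrices means $*$, and products involving vectors are the usual ones. Call a matrix *short* if only a bounded number of monomials $z^it^j$ occur in it. Let
$$\theta=z\,\partial/\partial z,\qquad\vartheta=t\,\partial/\partial t.$$
These operators multiply the coefficient of $z^it^j$ by $i$ and by $j$, respectively.

If $A$ is free of $z$ and $t$, Lemma 4 shows that $AV$ and $VA$ can be computed coefficient by coefficient. Hence each of the following steps costs $\lesssim n^{2\omega}$.

- **(a)** Parts 1, 3 and 4 of Lemma 6 over $S_2$, and the symmetry of $\langle\cdot,\cdot\rangle$. These cost $\lesssim n^{\omega+2}$.
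- **(b)** The identity $(AV)C=A(VC)$ for *short* $A$ and $C$. This is a bounded number of applications of Proposition 3 to the $N^2$ coefficients of $V$.
- **(c)** Solving $PV=U$ for $V$, and cancelling $P$ from $PV=PV'$, when $P$ is short with constant term $I$ or $M$. Proceed one coefficient at a time, inverting $M$ by back substitution. The same works on the right, and for vectors.
- **(d)** The Leibniz rule for $\theta$ and $\vartheta$, for a product with a short factor or a product of two scalars. For scalars use the coefficient formula, at cost $\lesssim n^4$.
- **(e)** Solving $\theta h=hs$, where the scalar $s$ is divisible by $z$ and $[z^0]h$ is prescribed, and proving the solution unique. This is the recurrence $ih_i=\sum_{l\ge1}s_lh_{i-l}$. The same holds for $t$ and $\vartheta$.

We use each of these steps a bounded number of times.

### 6.1 Multiplicativity

Let $P$ be a short matrix over $S_1$ with constant term $I$ or $M$. Define $Q$ by $PQ=I$. Then $P(QP)=(PQ)P=P$, and so $QP=I$. Define $\operatorname{DET}(P)$ as the series $h$ with constant term $1$ such that
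$$\vartheta h=h\cdot\langle Q,\vartheta P\rangle.\tag{7}$$
By Jacobi's formula, this series is the determinant of $P$.

**Lemma 10.** *If $P_1$, $P_2$ and $P=P_1P_2$ are all of this kind, then $\operatorname{DET}(P)=\operatorname{DET}(P_1)\operatorname{DET}(P_2)$ costs $\lesssim n^{2\omega}$.*

*Proof.* Let $Q_1,Q_2,Q$ be the three inverses. By (b),
$$(P_1(P_2Q))P=P_1(P_2(QP))=P.$$
Cancelling $P$ gives $P_1(P_2Q)=I$, and so $P_2Q=Q_1$. Symmetrically, $QP_1=Q_2$. By (d) and (a),
$$\langle Q,\vartheta P\rangle=\langle(\vartheta P_1)P_2,Q\rangle+\langle Q,P_1(\vartheta P_2)\rangle=\langle Q_1,\vartheta P_1\rangle+\langle Q_2,\vartheta P_2\rangle.$$
Thus $\operatorname{DET}(P_1)\operatorname{DET}(P_2)$ satisfies (7), and we apply (e). ∎

Together with $X*Y=XY$, this proves (D1). It also gives $\operatorname{DET}(PM)=\operatorname{DET}(P)$ when $P$ has constant term $I$.

For (D2), let $P=I+tZ$. Replace the $N$ fast products defining $Q$ by usual ones, at cost $\lesssim n^4$. Induction on the coefficients shows that $Q$ is triangular and that $(1+tz_{ii})Q_{ii}=1$. Hence $\langle Q,\vartheta P\rangle=\sum_itz_{ii}Q_{ii}$. Now $n$ uses of the Leibniz rule over $S_1$, each of cost $\lesssim n^2$, show that $\prod_i(1+tz_{ii})$ satisfies (7).

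### 6.2 The Cayley–Hamilton theorem

Let $P$ be $I+tA$ or $I+tA'+t^2A$. Put $L=PM$ and $K=I-zL$. A subscript $i$ will denote the coefficient of $z^i$.

Define $G$ by $KG=I$, so that also $GK=I$. Put $G'=G+\theta G$. Applying $\theta$ to $KG=I$ and using $\theta K=K-I$ gives
$$KG'=G.\tag{8}$$
Define the scalar $\chi$ by $\chi_0=1$ and $\theta\chi=\chi\cdot(n-\operatorname{tr}G)$, and put $B=\chi G$. Then $KB=BK=\chi I$ and $\operatorname{tr}B=n\chi-\theta\chi$. In terms of coefficients, $B_0=I$ and
$$B_i=LB_{i-1}+\chi_iI=B_{i-1}L+\chi_iI,\qquad\operatorname{tr}B_i=(n-i)\chi_i.\tag{9}$$

**Lemma 11.** *The equation $B_n=0$ costs $\lesssim n^{2\omega}$.*

*Proof.* Let $u$ and $e$ be the first and last standard basis vectors. Put $g=u^{\mathsf T}Ge$ and $f=\chi g=u^{\mathsf T}Be$. Define an auxiliary matrix $D$ by
$$KD=e(u^{\mathsf T}B)-fI.$$

We derive three properties of $D$. First, $K(De)=0$, and so
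$$De=0.\tag{10}$$
Second,
$$K(DK)=(KD)K=\chi eu^{\mathsf T}-fK=K\bigl((Be)u^{\mathsf T}-fI\bigr).$$
Cancel $K$ and subtract the equation defining $D$. This gives
$$z(LD-DL)=(Be)u^{\mathsf T}-e(u^{\mathsf T}B).\tag{11}$$
Third, (8) gives $(u^{\mathsf T}G)(Ge)=((u^{\mathsf T}G)K)(G'e)=g+\theta g$. Therefore
$$\operatorname{tr}D=\langle GK,D\rangle=\langle G,KD\rangle=\chi(g+\theta g)-f\operatorname{tr}G=\theta f-(n-1)f.\tag{12}$$

We now prove, by induction on $j<N$, that
$$\beta_i:=[t^j]B_i=0\quad(n\le i<N),\qquad\Delta_i:=[t^j]D_i=0\quad(n\le i<N-1).$$
By the induction hypothesis, for these $i$ we may replace $L$ by $M$ when taking the coefficient of $t^j$ in a product of $L$ with $B_i$ or $D_i$.

The $(a,b)$ entry of $JV-VJ$ is $V_{a+1,b}-V_{a,b-1}$, where entries outside the matrix are zero. So a matrix commuting with $J$ is upper triangular and constant along its diagonals. If its last column vanishes, then the matrix is zero.

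*Step 1.* By (9), $\beta_n$ commutes with $J$ and has trace zero. It is therefore strictly upper triangular. Suppose that $i>n$ and that $\beta_{i-1}$ is strictly upper triangular. With $\gamma=[t^j]\chi_i$, equation (9) gives $\beta_i=M\beta_{i-1}+\gamma I$. Taking traces gives $n\gamma=(n-i)\gamma$, so $\gamma=0$. Thus
$$\beta_i=M\beta_{i-1}\qquad(n<i<N).\tag{13}$$

*Step 2.* By (11), $J\Delta_i-\Delta_iJ$ is supported on the first column and the last row. Hence all diagonal entries of $\Delta_i$ are equal. The last one is zero by (10), so $\operatorname{tr}\Delta_i=0$. Equation (12) now gives $(i-n+1)\,u^{\mathsf T}\beta_ie=0$, and so
$$u^{\mathsf T}\beta_ie=0\qquad(n\le i\le2n-1).$$

*Step 3.* Let $x_{i,a}$ be the $a$-th coordinate of $\beta_ie$. By (13), $x_{i,a+1}=x_{i+1,a}-x_{i,a}$. Step 2 and induction on $a$ give $x_{i,a}=0$ for $n\le i\le2n-a$. In particular, the last column of $\beta_n$ vanishes. Hence $\beta_n=0$, and by (13) all the $\beta_i$ vanish. By (11) each $\Delta_i$ now commutes with $J$, and by (10) it is zero.

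This completes the induction. Each pair $(i,j)$ requires $O(n^2)$ scalar steps and a bounded number of products with $M$ or with a zero matrix. So the induction costs $\lesssim n^{\omega+2}$. ∎

### 6.3 Proof of (D3)

We first show that $\operatorname{DET}(P)=(-1)^n\chi_n$.

Let $s=\langle G,\vartheta K\rangle$. Since $\theta\vartheta K=\vartheta K$, we have $\theta s=\langle G',\vartheta K\rangle$. Applying $\vartheta$ to $KG=I$ gives $K(\vartheta G)=-(\vartheta K)G$. By (8), (a) and (b),
$$\operatorname{tr}\vartheta G=\langle GK,\vartheta G\rangle=-\langle KG',(\vartheta K)G\rangle=-\bigl\langle((\vartheta K)G)K,\,G'\bigr\rangle=-\theta s.$$
It follows that $h:=\vartheta\chi-\chi s$ satisfies $\theta h=h\cdot(n-\operatorname{tr}G)$. Also $h_0=0$, so $h=0$ by (e). In other words,
$$\vartheta\chi=-z\langle B,\vartheta L\rangle.\tag{14}$$

Let $Q$ be the inverse of $L$. Lemma 11 and (9) give $LB_{n-1}=-\chi_nI$, and so $B_{n-1}=-\chi_nQ$. The coefficient of $z^n$ in (14) now reads
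$$\vartheta\chi_n=\chi_n\langle Q,\vartheta L\rangle.$$
By Lemma 5, the constant term of $\chi_n$ is provably its value at $L=M$, which is $(-1)^n$. Uniqueness in (7) gives $(-1)^n\chi_n=\operatorname{DET}(L)=\operatorname{DET}(P)$.

Let $\delta=1$ if $P=I+tA$, and $\delta=2$ if $P=I+tA'+t^2A$. In both cases $[t^\delta]L=AM$. By (9),
$$\chi_i=-\tfrac1i\operatorname{tr}(LB_{i-1}),\qquad B_i=LB_{i-1}+\chi_iI.$$
Induction on $i\le n$ shows that $\chi_i$ and $B_i$ have degree at most $\delta i$ in $t$. It also shows that their coefficients at $t^{\delta i}$ satisfy the same recurrence with $AM$ in place of $L$. That recurrence involves neither $\delta$ nor $A'$, so these coefficients are provably equal for the two choices of $P$. The inductions cost $\lesssim n^{\omega+2}$.

Taking $i=n$ proves (D3), and with it Proposition 9. ∎

## 7 The determinant over an arbitrary field

We return to the usual matrix product. Here $\operatorname{DET}$ is the circuit of Section 5, translated to $S_1$ by Lemma 5.

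### 7.1 Proofs of length $n^{5+\varepsilon}$

**Proposition 12.** *Over every field, (D1)–(D3) cost $\lesssim n^5$.*

*Proof.* Properties (D1) and (D2) follow from Proposition 8 and Lemmas 4 and 5.

For (D3), let $P$, $L=PM$ and $K=I-zL$ be as in Section 6.2. Subscripts of series again denote coefficients in $z$. A system $K[k]x=y$ can be solved, and its solution proved unique, by the recurrence $x_i=L[k]x_{i-1}+y_i$. This takes $O(n^3)$ steps over $S_1$.

Let $e_k$ be the last basis vector in dimension $k$. Define $v^{(k)}$ by $K[k]v^{(k)}=e_k$, and let $g^{(k)}$ be its last coordinate, so that $g^{(k)}_0=1$. Put
$$\chi^{(0)}=1,\qquad\chi^{(k)}=\chi^{(k-1)}/g^{(k)},\qquad y^{(k)}=\chi^{(k)}v^{(k)}.$$
Then
$$K[k]\,y^{(k)}=\chi^{(k)}e_k,\qquad e_k^{\mathsf T}y^{(k)}=\chi^{(k-1)}.\tag{15}$$

**Claim.** *In the variable $z$, the vector $y^{(k)}$ has degree less than $k$, and $\chi^{(k)}$ has degree at most $k$.*

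The second assertion follows from the first by (15). For $k=1$ we have $y^{(1)}=1$. Assume the claim for $k$, and write $v,y,\chi$ for $v^{(k)},y^{(k)},\chi^{(k)}$.

Let $c$ consist of the first $k$ entries of column $k+1$ of $L$, and define $w$ by $K[k]w=c$. The last coordinate of $y^{(k+1)}$ is $\chi$, which has degree at most $k$. Its other coordinates form a vector $y'$ with
$$K[k]\,y'=z\chi c.\tag{16}$$
Hence $y'=z\chi w$.

The matrix with columns $v_{k-1},\dots,v_0$ is lower unitriangular at $t=0$. Solving one linear system over $S_1$, we obtain $p=\sum_{i<k}p_iz^i$ such that $(pv)_{k-1}=c$. Since $K[k](pv)=pe_k$, we have $(pv)_i=L[k](pv)_{i-1}$ for $i\ge k$. Therefore $pv=r+z^{k-1}w$, where $r$ has degree at most $k-2$. Multiplying by $\chi$ gives
$$py=\chi r+z^{k-1}\chi w.$$
Both $py$ and $\chi r$ have degree at most $2k-2$. Comparing the coefficients of $z^{2k-1}$ gives $y'_{k+1}=(\chi w)_k=0$. By (16), $y'_i=L[k]y'_{i-1}$ for $i\ge k+2$, so all later coefficients vanish too. This proves the claim.

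The step from $k$ to $k+1$ uses $O(n^2)$ steps over $S_2$, $O(n^3\log n)$ steps over $S_1$, and $O(n)$ coefficient formulas in $z$. It costs $\lesssim n^4$, so the claim costs $\lesssim n^5$.

Put $d_k=(-1)^k\chi^{(k)}_k$. Let $V$ be the upper triangular matrix whose $k$-th column is $(-1)^{k-1}y^{(k)}_{k-1}$, padded with zeros. By (15) and the claim:

- $MV$ is upper triangular with diagonal $d_0,\dots,d_{n-1}$;
- $P(MV)=LV$ is lower triangular with diagonal $d_1,\dots,d_n$.

At $t=0$ we have $\chi^{(k)}=(1-z)^k$, so every $d_k$ is $1$. The two matrices coincide there, and so both equal $I$. Proposition 8 therefore applies through Lemma 5, and gives
$$\operatorname{DET}(P)\cdot d_0\cdots d_{n-1}=d_1\cdots d_n.$$
The $d_k$ are invertible and $d_0=1$. Hence $\operatorname{DET}(P)=d_n$.

Finally we argue as at the end of Section 6.3, with the recurrences
$$v^{(k)}_i=L[k]\,v^{(k)}_{i-1},\qquad\chi^{(k)}_i=\chi^{(k-1)}_i-\sum_{l=1}^ig^{(k)}_l\chi^{(k)}_{i-l}.$$
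For $i\le n$ they show that $v^{(k)}_i$ and $\chi^{(k)}_i$ have degree at most $\delta i$ in $t$. They also show that the coefficients at $t^{\delta i}$ satisfy the same recurrences with $AM$ in place of $L$. Each $k$ needs one coefficient formula in both variables and costs $\lesssim n^4$. Taking $i=k=n$ gives (D3). ∎

### 7.2 Bounding the depth

**Proposition 13.** *Over every field, (D1)–(D3) can be proved at cost $\lesssim n^6$ and in depth $O(\log^2n)$.*

*Proof.* We make four changes to the preceding construction.

*Inverses.* Every matrix $W$ inverted over $S_1$ has an invertible constant term $W_0$ with entries in $\mathbb F$. Put $E=I-W_0^{-1}W$, which is provably divisible by $t$, and use
$$W^{-1}:=\prod_{2^l<N}\bigl(I+E^{2^l}\bigr)\cdot W_0^{-1}.$$
Telescoping proves that this is a two-sided inverse, in $O(n^4\log n)$ steps over $S_1$. We use it both in Schur complements and in the linear system for $p$.

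*Blocks.* In Section 5 take $b=n^{1/c}$ for a large constant $c$. The recursions in the definition of $\operatorname{DET}$ and in Lemma 7 then have $c$ levels.

*Krylov sequences.* Compute $v^{(k)}$ and $w$ by doubling, as in [KG85]. Put $L^{(0)}=L[k]$, $L^{(l+1)}=L^{(l)}L^{(l)}$, and $v_{2^l+i}=L^{(l)}v_i$ for $i<2^l$. By induction on $l$, the matrix $L^{(l)}$ commutes with $L[k]$, and $v_i=L[k]v_{i-1}$ for $1\le i\le2^l$. This takes $O(n^4\log n)$ steps over $S_1$ for each $k$.

*Long sums and products.* Assemble every partial sum or product from $O(\log n)$ balanced dyadic blocks. Adding one more term then takes $O(\log n)$ lines, so the cost grows by a polylogarithmic factor. In particular, compute $\chi^{(k)}$ as $(g^{(1)}\cdots g^{(k)})^{-1}$.

The remaining inductions concern uniqueness, vanishing and leading coefficients. They only compare circuits that are already built. Every path in every circuit now meets $O(\log n)$ multiplications of series and $O(\log n)$ long sums, each of depth $O(\log n)$.

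The dominant cost is $O(n^4\log n)$ steps over $S_1$ for each of the $n$ values of $k$. This is $\lesssim n^6$. ∎

## 8 The lower bound

**Theorem 14.** *Let $D$ be a circuit, possibly with division, that computes the $n\times n$ determinant. Suppose that a $\mathbb P_c^{-1}(\mathbb F)$ proof of $D(XY)=D(X)\cdot D(Y)$ contains $k$ instances of the associativity axiom for multiplication. Then*
$$16(4k+1)\ge\lfloor n/4\rfloor^4.$$

*Proof.* In this proof $Z$ is a full matrix of new variables. Substitute each of the pairs $(XY,Z)$, $(X,Y)$, $(Y,Z)$ and $(X,YZ)$ into the given proof. The entries of each pair are algebraically independent, so no gate comes to invert zero. With one further use of associativity we obtain a proof of
$$D((XY)Z)=D(X(YZ))\tag{17}$$
that has at most $4k+1$ instances of this axiom.

**A non-associative algebra.** Let $R$ be the field of rational functions in all variables of this proof. Let $\mathcal M$ be the quotient of $R\otimes_{\mathbb F}R\otimes_{\mathbb F}R$ by the relations
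$$\mu\otimes a\otimes b=\mu\otimes b\otimes a,\qquad\mu\otimes1\otimes b=0.$$
It is a vector space over $R$ through the first factor. We write $\mu\{a,b\}$ for the class of $\mu\otimes a\otimes b$. On $R\oplus\mathcal M$, add componentwise and define
$$(a,m)(b,m')=\bigl(ab,\ am'+bm+\{a,b\}\bigr),$$
$$(a,m)^{-1}=\bigl(a^{-1},\ -a^{-2}m-a^{-1}\{a,a^{-1}\}\bigr)\qquad(a\ne0).$$

Evaluate circuits in this algebra, sending each variable or constant $a$ to $(a,0)$. All axioms hold except the associativity of multiplication. For elements with first coordinates $a,b,c$, the two bracketings differ by $(0,[a,b,c])$, where
$$[a,b,c]:=c\{a,b\}+\{ab,c\}-a\{b,c\}-\{a,bc\}.$$
Let $\mathcal N$ be the $R$-span of the at most $4k+1$ elements $[a,b,c]$ that arise from axioms in the proof of (17). Then $0\oplus\mathcal N$ is an ideal, and every line of the proof holds modulo this ideal.

The entries $(i,l)$ of $(XY)Z$ and $X(YZ)$ differ in their second coordinates by $\sum_{j,h}[x_{ij},y_{jh},z_{hl}]$. By induction on the gates of $D$, such differences propagate according to the chain rule. Put $P=XYZ$ and $\mu=\operatorname{adj}P$. We conclude that
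$$\Omega:=\sum_{i,j,h,l}\mu_{li}\,[x_{ij},y_{jh},z_{hl}]\ \in\ \mathcal N.\tag{18}$$

**An invariant.** Let $\partial_1,\dots,\partial_4$ be $\mathbb F$-derivations of $R$. Define
$$\Phi(u,v,w):=\sum\partial_1f\cdot\partial_2g\cdot\partial_3\partial_4h,$$
where $(f,g,h)$ runs over the six orderings of $(u,v,w)$. This map is symmetric and $\mathbb F$-trilinear, and it vanishes when an argument is $1$. So $u\{v,w\}\mapsto\Phi(u,v,w)$ defines an $\mathbb F$-linear map $\Phi:\mathcal M\to R$.

Write $(f,g)_{12}=\partial_1f\,\partial_2g+\partial_2f\,\partial_1g$, and define $(f,g)_{34}$ similarly. The Leibniz rule gives
$$\Phi(fg,v,w)=f\,\Phi(g,v,w)+g\,\Phi(f,v,w)+(f,g)_{34}(v,w)_{12}.$$
Apply this to the four terms of $\nu[a,b,c]$, for $\nu\in R$. The terms containing $\Phi$ cancel, and we are left with
$$\begin{aligned}\Phi(\nu[a,b,c])={}&(a,b)_{12}(\nu,c)_{34}+(\nu,c)_{12}(a,b)_{34}\\&-(b,c)_{12}(\nu,a)_{34}-(\nu,a)_{12}(b,c)_{34}.\end{aligned}\tag{19}$$

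The right side is a sum of $16$ products, each with one factor for each derivation. Let the four derivations range independently over finite sets. Arrange the values of $\Phi$ in a matrix over $R$, with rows indexed by $(\partial_1,\partial_3)$ and columns by $(\partial_2,\partial_4)$. By (18) and (19), the matrix $\Phi(\Omega)$ has rank at most $16(4k+1)$.

**Computing the invariant.** For constant matrices $A,B,C,E$, define derivations by
$$\partial_1X=AX,\quad\partial_2Y=X^{-1}BXY,\quad\partial_3Z=(XY)^{-1}CP,\quad\partial_4Z=(XY)^{-1}EP,$$
each vanishing on all other variables.

When $a,b,c$ are entries of $X,Y,Z$ respectively, only the first term of (19) survives. We have $(\partial_1X)(\partial_2Y)(\partial_3Z)=ABCP$. Also $\partial_4P=EP$, and so
$$\partial_4\mu=\det P\cdot\bigl(\operatorname{tr}E\cdot P^{-1}-P^{-1}E\bigr).$$
The same formulas hold with $\partial_3,C$ and $\partial_4,E$ interchanged. Hence
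$$\Phi(\Omega)=\det P\cdot\bigl(\operatorname{tr}E\,\operatorname{tr}(ABC)+\operatorname{tr}C\,\operatorname{tr}(ABE)-\operatorname{tr}(ABCE)-\operatorname{tr}(ABEC)\bigr).$$

Choose disjoint index sets $I_1,\dots,I_4$ of size $m=\lfloor n/4\rfloor$. Let $A,B,C,E$ range over the matrix units in $I_1\times I_2$, $I_2\times I_3$, $I_3\times I_4$ and $I_4\times I_1$, respectively. Then $\operatorname{tr}C=\operatorname{tr}E=0$ and $BE=0$, so
$$\Phi(\Omega)=-\det P\cdot\operatorname{tr}(ABCE).$$
For each pair $(A,C)$, exactly one pair $(B,E)$ gives a nonzero trace, and conversely. The matrix $\Phi(\Omega)$ therefore has rank $m^4$. ∎

## 9 Concluding the main theorem

*Proof of Theorem 1.* Part 3 follows from Theorem 14.

For the upper bounds, our constructions require $n$ to be a power of a constant, or a perfect $c$-th power in Section 7.2. Replacing every matrix $A$ by $\operatorname{diag}(A,I)$ achieves this and increases $n$ by a constant factor. The padding preserves triangularity, and it commutes with matrix multiplication at cost $O(n^3)$.

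Define $\det(A):=[t^n]\operatorname{DET}(I+tA)$. By (D3), (D1), the coefficient formula and (D3) again,
$$\begin{aligned}\det(XY)&=[t^{2n}]\operatorname{DET}\bigl(I+t(X+Y)+t^2XY\bigr)\\&=\sum_{i+j=2n}[t^i]\operatorname{DET}(I+tX)\cdot[t^j]\operatorname{DET}(I+tY)\\&=\det(X)\cdot\det(Y).\end{aligned}$$
By (D2) and $n-1$ uses of the coefficient formula,
$$\det(Z)=[t^n]\prod_i(1+tz_{ii})=z_{11}\cdots z_{nn}.$$
Apart from (D1)–(D3), these steps cost $\lesssim n^3$, and they preserve the depth bound $O(\log^2n)$. Propositions 9, 12 and 13 now give parts 1 and 2. ∎

*Proof of Theorem 2.* The upper bound is Proposition 8 with $b=2$. The padded proofs remain defined, because they are defined at the identity matrix. The lower bound is Theorem 14. ∎
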